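\documentclass[letterpaper,USenglish]{lipics-v2019}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{booktabs}
\usepackage[ruled,vlined]{algorithm2e}

\SetKwInput{KwData}{Input}
\SetKwInput{KwResult}{Output}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\indeg}{\textnormal{indeg}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{A Short Proof of the Constructive Arboricity Approximation Scheme}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}

\authorrunning{Claude}
\Copyright{Claude}

\ccsdesc[500]{Mathematics of computing~Approximation algorithms}
\keywords{Approximation Algorithms, Arboricity, Maximum Cardinality Search}

\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
Blumenstock and Fischer showed that the edges of a simple graph with arboricity $\Gamma$ and maximum density $d^*$ can be split into $\ceil{(1+\epsilon)\ceil{(1+\epsilon)d^*}}$ forests in time $\O(m\log n\log\Gamma\,\epsilon^{-1})$, and in time $\O(m\log n)$ when $\epsilon$ is constant. Their proof turns $k$ pseudoforests into $k+1$ forests by edge exchanges that are supported by three dynamic data structures.

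We carry out this conversion with a single maximum cardinality search that never moves an edge once it has been placed. It takes linear time for every $k$, and its correctness proof is a few lines long. Together with an elementary orientation algorithm, it gives a self-contained proof of a stronger statement: for $0<\epsilon\leq 1$, a partition into at most $\ceil{(1+\epsilon)d^*}+1$ forests can be found in time $\O(m\log n\,\epsilon^{-1})$. Both algorithms are deterministic and use only arrays and linked lists.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges. Its \emph{arboricity} $\Gamma$ is the least number of forests that cover $E$. Its \emph{pseudoarboricity} $p$ is the least number of \emph{pseudoforests} that cover $E$, where a pseudoforest is allowed one cycle in each component. Both numbers are governed by the \emph{maximum density}
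\begin{align}\label{eq:density}
d^* := \max_{\emptyset\neq S\subseteq V}\frac{|E(S)|}{|S|},
\end{align}
in which $E(S)$ denotes the set of edges with both endpoints in $S$: one has $\ceil{d^*}=p\leq\Gamma\leq p+1$ \cite{NW64,PQ82}. Moreover, a partition into $k$ pseudoforests is essentially the same thing as a \emph{$k$-orientation}, that is, an orientation of the edges with no indegree above $k$ \cite{Kow06}.

Kowalik \cite{Kow06} computes a $\ceil{(1+\epsilon)d^*}$-orientation in near-linear time. This estimates the number $\Gamma$, but it does not provide the forests. Blumenstock and Fischer closed this gap.

\begin{theorem}[{\cite[Theorem 2]{BF20}}]\label{thm:BF}
Let $\epsilon>0$. A partition of a simple graph into at most $\ceil{(1+\epsilon)\cdot\ceil{(1+\epsilon)d^*}}$ forests can be computed in time $\O(m\log n\log\Gamma\,\epsilon^{-1})$, and in time $\O(m\log n)$ when $\epsilon$ is constant.
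\end{theorem}

The difficulty lies in converting $k$ pseudoforests into $k+1$ forests. In \cite{BF20}, one edge is taken from every cycle, and the graph of these surplus edges is then made acyclic by two kinds of exchanges. The implementation needs union-find structures, link-cut trees and a dynamic adjacency structure. Since its runtime $\O(mk\log k+m\log n)$ grows with $k$, the pseudoforests are converted in small groups, at the price of one extra forest per group.

We show that no exchanges are needed. Given a $k$-orientation, every vertex numbers its ingoing edges $1,2,3,\dotsc$ in the order in which they are processed, and it \emph{skips one number}. We repeatedly select a vertex that has counted furthest, let it skip its next number, and process its remaining edges. Among these edges, the outgoing ones receive at most the skipped number, and the ingoing ones receive more. So no directed cycle has the same number on all its edges, and it follows that each of the $k+1$ numbers defines a forest.

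\section{Paper Outline and Contributions}
Earlier work and the origin of our tools are discussed in Section~\ref{sec:related}, and Section~\ref{sec:notation} fixes notation. Section~\ref{sec:conversion} contains the conversion, which is the main contribution. With Kowalik's scheme as a black box, that section already gives the first runtime in Theorem~\ref{thm:BF}. To obtain the second runtime, and to avoid any black box, we compute the orientation from scratch in Section~\ref{sec:orientation}. The outcome is the following.

\begin{theorem}\label{thm:main}
Let $\epsilon>0$. A partition of a simple graph into at most $\ceil{(1+\epsilon)d^*}+1$ forests can be computed deterministically in time $\O(m+m\log n\,\epsilon^{-1})$.
\end{theorem}

Both parts of Theorem~\ref{thm:BF} follow, because $K+1\leq\ceil{(1+\epsilon)K}$ for every integer $K\geq 1$.\footnote{The term $\O(m)$ is needed to read the input and is implicit in Theorem~\ref{thm:BF}. It matters only if $\epsilon>\log n$.} Two further results of \cite{BF20} are improved along the way.
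\begin{itemize}
\item Converting $k$ pseudoforests into $k+1$ forests takes time $\O(m)$, regardless of $k$ (Corollary~\ref{cor:pseudo}). To our knowledge, the best previous bound for general $k$ was $\O(m\log^2 n)$ \cite{GHJ26}.
\item A partition into at most $\Gamma+2$ forests can be found in time $\O(m\log n\,\Gamma)$, which saves a factor of $\log^*\Gamma$ (Section~\ref{sec:nearExact}).
\end{itemize}

\section{Related Work}\label{sec:related}
\paragraph*{Arboricity}
Gabow \cite{Gab98} finds an optimal forest partition in time $\O(m^{3/2}\log(n^2/m))$, and Gholami et al.\ \cite{GHJ26} recently achieved $\min\{n^{2+o(1)},m^{4/3+o(1)}\}$. One of their tools converts a $k$-orientation into $k+1$ forests in time $\O(m\log n+nk\log^2 n)$, or $\O(m\log^2 n)$ after vertices of small degree have been peeled off. It first chooses pseudoforests with few cycles and then calls the conversion of \cite{BF20}. Quanrud \cite{Qua24} covers a graph approximately by forests with a push-relabel algorithm for matroids, which also exchanges edges between the forests. In the distributed setting, Ghaffari and Su \cite{GS17} give a randomized conversion for graphs of large arboricity that loses a factor of $1+\O(\epsilon)$.

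Our selection rule is that of the \emph{maximum cardinality search} of Tarjan and Yannakakis \cite{TY84}. The closest relative of our conversion is the algorithm of Nagamochi and Ibaraki \cite{NI92} for sparse connectivity certificates. It selects a vertex $v$ with the largest counter and puts each remaining edge $vw$ into the forest given by the incremented counter of $w$. This amounts to an acyclic orientation, so the number of forests is at least the degeneracy, which can be almost $2\Gamma$. We change two things: an edge uses the counter of its head in a \emph{given} orientation, and the selected vertex skips a number.

Our forests are \emph{branchings}, i.e., each has at most one edge entering any vertex. That a $k$-orientation of a simple graph splits into $k+1$ branchings already follows from $\Gamma\leq p+1$ and Frank's theorem on covering by branchings \cite{Fra79}. What is new here is the direct proof and its linear runtime.

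\paragraph*{Pseudoarboricity}
Kowalik \cite{Kow06} performs a binary search for the indegree bound and tests each guess with a truncated run of Dinitz' flow algorithm, in total time $\O(m\log n\log p\,\epsilon^{-1})$. For constant $\epsilon$, Blumenstock and Fischer remove the factor $\log p$ by stopping the search early.

Our orientation algorithm is assembled from known ideas. It is an instance of the push-relabel method of Goldberg and Tarjan \cite{GT88}. Keeping the heights while the target value changes, in place of a binary search, is the idea of the parametric flow algorithm of Gallo, Grigoriadis and Tarjan \cite{GGT89}. The growth argument in the analysis goes back to Brodal and Fagerberg \cite{BF99} and Kowalik \cite{Kow06}, and Quanrud \cite{Qua24} also truncates the heights at $\O(\log n\,\epsilon^{-1})$.

\section{Notation and Preliminaries}\label{sec:notation}
Graphs are finite and simple unless stated otherwise, and they are given by adjacency lists. As in \cite{BF20}, we assume $m\geq n\geq 2$. Then $d^*\geq 1$ and $\Gamma\geq 2$, and $\O(n)$ terms are absorbed by $\O(m)$. Logarithms are binary. A directed edge $u\rightarrow v$ has \emph{tail} $u$ and \emph{head} $v$, and $\indeg(v)$ counts the edges with head $v$.

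The only data structure we need is the usual bucket queue.

\begin{lemma}[folklore]\label{lem:buckets}
Let each of $n$ vertices have a key in $\{0,\dotsc,n\}$. Consider $q$ operations, each of which changes a key by one within this range, deletes a vertex, or asks for a remaining vertex of maximum key. They can be executed in total time $\O(n+q)$.
\end{lemma}
\begin{proof}
Keep a doubly linked list of vertices for each key, and an upper bound $b$ on the keys, initially $n$. An update takes constant time and raises $b$ by at most one. A query lowers $b$ until list $b$ is nonempty. Thus $b$ is lowered at most $n+q$ times.
\end{proof}

\section{A Linear-Time Conversion}\label{sec:conversion}
Algorithm~\ref{alg:convert} colors the edges with positive integers. Each vertex $v$ has a counter $c(v)$, and an edge always takes its color from the counter of its head.

\begin{algorithm}[ht]
\caption{Converting a $k$-orientation into $k+1$ forests.}\label{alg:convert}
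\DontPrintSemicolon
\KwData{A $k$-orientation of a simple graph.}
\KwResult{An edge coloring with colors $1,\dotsc,k+1$ in which no cycle is monochromatic.}
$c(v)\leftarrow 0$ for all $v\in V$\;
\While{a vertex remains}{
  select a remaining vertex $v$ with maximum $c(v)$\;
  $c(v)\leftarrow c(v)+1$\tcp*{skip one color}
  \ForEach{remaining edge $x\rightarrow y$ with $v\in\{x,y\}$}{
    $c(y)\leftarrow c(y)+1$\;
    give $x\rightarrow y$ the color $c(y)$\;
  }
  delete $v$ and its edges\;
}
\end{algorithm}

\begin{theorem}\label{thm:convert}
Given a $k$-orientation of a simple graph, Algorithm~\ref{alg:convert} partitions the edges into at most $k+1$ forests in time $\O(m)$.
\end{theorem}
\begin{proof}
Every edge is colored once, when the first of its endpoints is selected. The counter of a vertex $y$ is incremented once for each ingoing edge and once for the skip. Hence the ingoing edges of $y$ receive distinct colors from $\{1,\dotsc,k+1\}$.

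Suppose that a cycle of the underlying undirected graph is monochromatic. No two of its edges have the same head, so it is a directed cycle. Let $v$ be its first vertex to be selected, and let $u\rightarrow v\rightarrow w$ be its two edges at $v$. Both are colored in the iteration that selects $v$. Let $t$ be the value of $c(v)$ at the start of this iteration.
\begin{itemize}
\item Because of the skip, the color of $u\rightarrow v$ is at least $t+2$.
\item By the choice of $v$, we have $c(w)\leq t$ at the start of the iteration. As the graph is simple, $v\rightarrow w$ is the only edge with head $w$ that is colored in this iteration. So its color is at most $t+1$.
\end{itemize}
This is a contradiction, and therefore every color class is a forest.

There are $m+n$ increments, $n$ selections and $n$ vertex deletions, and no counter exceeds $n$. Each adjacency list is scanned once. The runtime follows from Lemma~\ref{lem:buckets}.
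\end{proof}

As an example, take $K_5$ with the $2$-orientation that has the edges $i\rightarrow i+1$ and $i\rightarrow i+2$ modulo $5$. Table~\ref{tab:example} shows a run. The extra color cannot be avoided: $K_{2k+1}$ has an analogous $k$-orientation, and $k$ forests cover at most $2k^2$ of its $2k^2+k$ edges.

\begin{table}[ht]
\caption{Algorithm~\ref{alg:convert} on $K_5$. Colors are given in parentheses.\label{tab:example}}
\centering
\begin{tabular}{ccll}
\toprule
Selected vertex & Skipped color & Outgoing edges & Ingoing edges\\
\midrule
$0$ & $1$ & $0\rightarrow 1$ (1),\ $0\rightarrow 2$ (1) & $3\rightarrow 0$ (2),\ $4\rightarrow 0$ (3)\\
$1$ & $2$ & $1\rightarrow 2$ (2),\ $1\rightarrow 3$ (1) & $4\rightarrow 1$ (3)\\
$2$ & $3$ & $2\rightarrow 3$ (2),\ $2\rightarrow 4$ (1) & \\
$3$ & $3$ & $3\rightarrow 4$ (2) & \\
$4$ & $3$ & & \\
\bottomrule
\end{tabular}
\end{table}

Pseudoforests play no role in the proof of Theorem~\ref{thm:main}, but we record the conversion in the form in which it appears in \cite{BF20}.

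\begin{corollary}\label{cor:pseudo}
From a partition of a simple graph into $k$ pseudoforests, a partition into at most $k+1$ forests can be computed in time $\O(m)$.
\end{corollary}
\begin{proof}
We use the standard orientation of a pseudoforest (see \cite{Kow06}). In a component with a cycle, direct the cycle cyclically and all other edges away from it. In a tree component, direct the edges away from an arbitrary root. If isolated vertices are ignored, this takes time linear in the number of edges of the pseudoforest, and all indegrees are at most one. The union is a $k$-orientation, to which Theorem~\ref{thm:convert} applies.
\end{proof}

\section{Finding the Orientation}\label{sec:orientation}
Algorithm~\ref{alg:orient} assigns a \emph{height} $h(v)$ to every vertex. We call an edge $u\rightarrow v$ \emph{rising} if $h(u)<h(v)$. In each step, a vertex of maximum indegree gets rid of a rising edge by reversing it, or moves up if it has none.

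\begin{algorithm}[ht]
\caption{Computing an orientation with small indegrees.}\label{alg:orient}
\DontPrintSemicolon
\KwData{A simple graph and a number $0<\epsilon\leq 1$.}
\KwResult{A $\ceil{(1+\epsilon)d^*}$-orientation.}
orient the edges arbitrarily\;
$L\leftarrow\ceil{\epsilon^{-1}\log n}+1$, and $h(v)\leftarrow 0$ for all $v\in V$\;
\While{no vertex has height $L$}{
  select a vertex $v$ of maximum indegree\;
  \leIf{a rising edge enters $v$}{reverse one such edge}{$h(v)\leftarrow h(v)+1$}
}
\KwRet{an orientation of smallest maximum indegree among those encountered}\;
\end{algorithm}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:orient} can be implemented in time $\O(m\log n\,\epsilon^{-1})$.
\end{lemma}
\begin{proof}
No edge is rising initially, and an edge is not rising right after its reversal. So an edge can become rising only when its head moves up. Give every vertex $v$ a list, initially empty, and fill it with the ingoing edges of $v$ whenever $v$ moves up. When $v$ is selected, remove edges from its list until a rising one is found or the list is exhausted. Between iterations, the list thus contains all rising edges that enter $v$.

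Every vertex moves up at most $L$ times, so at most $2mL$ list entries are ever created. Each reversal consumes one of them, and hence there are at most $2mL+nL$ iterations. By Lemma~\ref{lem:buckets}, with the indegrees as keys, the total time is $\O(mL)$. To return the best orientation, record the reversals and undo those made after it was encountered.
\end{proof}

\begin{lemma}\label{lem:quality}
Algorithm~\ref{alg:orient} returns a $\ceil{(1+\epsilon)d^*}$-orientation.
\end{lemma}
\begin{proof}
Let $K$ be the maximum indegree of the returned orientation. We examine the orientation and the heights at the end of the loop, which have two properties.
\begin{enumerate}
\item \emph{Every edge $u\rightarrow v$ satisfies $h(u)\geq h(v)-1$.} This holds throughout, since a reversed edge points downwards and a vertex moves up only if no rising edge enters it.
\item \emph{Every vertex of positive height has indegree at least $K-1$.} Such a vertex has been selected. At its last selection its indegree was maximum, and thus at least $K$. It lost at most one ingoing edge in that iteration and none afterwards.
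\end{enumerate}
Let $V_i=\{v\in V\mid h(v)\geq i\}$, so that $V=V_0\supseteq\dotsb\supseteq V_L\neq\emptyset$. As $1+\epsilon\geq 2^{\epsilon}$ for $0<\epsilon\leq 1$, we have $(1+\epsilon)^L>n$. Hence $|V_{i-1}|<(1+\epsilon)|V_i|$ for some $i\in\{1,\dotsc,L\}$. By the first property, every edge with its head in $V_i$ lies in $E(V_{i-1})$. With the second property and \eqref{eq:density}, we get
\begin{align*}
(K-1)\,|V_i|\;\leq\;\sum_{v\in V_i}\indeg(v)\;\leq\;|E(V_{i-1})|\;\leq\;d^*\,|V_{i-1}|\;<\;(1+\epsilon)\,d^*\,|V_i|.
\end{align*}
Thus $K-1<(1+\epsilon)d^*$, which means $K\leq\ceil{(1+\epsilon)d^*}$.
\end{proof}

For $\epsilon>1$, the well-known greedy algorithm (see, e.g., \cite{Epp94}) is good enough.

\begin{lemma}\label{lem:greedy}
A $\floor{2d^*}$-orientation can be computed in time $\O(m)$.
\end{lemma}
\begin{proof}
Repeatedly take a vertex of minimum remaining degree, direct its remaining edges towards it, and delete it. By \eqref{eq:density}, this degree is at most $2d^*$. For the runtime, apply Lemma~\ref{lem:buckets} with $n$ minus the remaining degree as the key.
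\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a $\ceil{(1+\epsilon)d^*}$-orientation, by Lemmas~\ref{lem:time} and~\ref{lem:quality} if $\epsilon\leq 1$ and by Lemma~\ref{lem:greedy} otherwise. Then apply Theorem~\ref{thm:convert}.
\end{proof}

\section{Near-Exact Arboricity Algorithms}\label{sec:nearExact}
In \cite{BF20}, a partition into $\Gamma+2$ forests is obtained from $\O(\log^*\Gamma)$ successive runs of the orientation scheme. Since Algorithm~\ref{alg:orient} has no binary search, one run is enough.

\begin{corollary}
A partition of a simple graph into at most $\Gamma+2$ forests can be computed in time $\O(m\log n\,\Gamma)$.
\end{corollary}
\begin{proof}
Let $x\leq 2d^*$ be the maximum indegree of the orientation from Lemma~\ref{lem:greedy}. Every vertex set $S$ satisfies $|E(S)|\leq x|S|$ and $|E(S)|\leq\Gamma|S|$, so $d^*\leq x$ and $d^*\leq\Gamma$. For $\epsilon=1/x$, Theorem~\ref{thm:main} yields at most $\ceil{d^*+1}+1\leq\Gamma+2$ forests, and $\epsilon^{-1}\leq 2\Gamma$.
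\end{proof}

Likewise, any algorithm that finds a $p$-orientation yields at most $p+1\leq\Gamma+1$ forests with $\O(m)$ additional work. In particular, Algorithm~\ref{alg:convert} can replace the conversion in the $m^{1+o(1)}$-time algorithm of Gholami et al.\ \cite{GHJ26} for $\Gamma+1$ forests.

\section{Conclusion and Outlook}
The approximation scheme of Blumenstock and Fischer follows from two short loops, one that orients the edges and one that colors them. The coloring loop uses simplicity in a single place, to bound the color of $v\rightarrow w$. In a loopless multigraph with at most $\mu$ edges between any two vertices, this color is at most $t+\mu$, so skipping $\mu$ colors turns a $k$-orientation into $k+\mu$ forests.

Blumenstock and Fischer also observe that every component of their $(k+1)$-th forest has at most $k$ edges. This is not part of Theorem~\ref{thm:BF}, and we do not claim it for Algorithm~\ref{alg:convert}. It would be interesting to obtain it in linear time as well.

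The factor $\log n$ in Theorem~\ref{thm:main} is now due to the orientation alone. A linear-time $c$-approximation of the pseudoarboricity for some $c<2$, as asked for in \cite{BF20}, would give at most $c\,\Gamma+1$ forests in linear time, provided that it outputs its orientation.

\end{document}
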